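\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Iterated derivatives of the parabolic Anderson model]{A short proof of the Feynman--Kac formula for the iterated derivatives of the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuzgun and Nualart expressed the moments of the iterated Malliavin derivatives of the parabolic Anderson model in terms of pinned Brownian motions. We prove their theorem in full generality from textbook facts about Wiener chaos and one elementary inequality. The chaos kernels of the solution are finite-dimensional densities of a Brownian path, and freezing $N$ of their variables pins the path at $N$ points. The same inequality gives Malliavin differentiability, convergence of the chaos series, existence of the intersection functionals and their exponential integrability. We also obtain an explicit constant, and show that the constant can be chosen independent of $N$ exactly when the spectral measure is finite.
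\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
The setting is that of \cite{KN}. Let $\Lambda\ge0$ be a nonnegative-definite tempered Borel measure on $\R^d$. We write $\hat g(\xi)=\int e^{-i\xi\cdot y}g(y)\,dy$ and assume that the spectral measure $\mu=(2\pi)^{-d}\hat\Lambda$ satisfies Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. By dominated convergence,
\begin{equation}\label{ups}
\Upsilon(\beta):=\int_{\R^d}\frac{\mu(d\xi)}{\beta+|\xi|^2/4}\longrightarrow0\qquad\text{as }\beta\to\infty .
\end{equation}
Let $W$ be a centered Gaussian noise, white in time and with spatial covariance $\Lambda$. Let $u_0$ be a signed measure with $\int e^{-c|\theta|^2}|u_0|(d\theta)<\infty$ for all $c>0$, and put $p_t(y)=(2\pi t)^{-d/2}e^{-|y|^2/(2t)}$. Let $u$ be the mild solution of $\partial_tu=\frac12\Delta u+u\dot W$, that is, the adapted, measurable, square-integrable random field with
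\begin{equation}\label{mild}
u(t,x)=(p_t*u_0)(x)+\int_0^t\!\int_{\R^d}p_{t-s}(x-y)\,u(s,y)\,W(ds,dy).
\end{equation}

Fix $t>0$ and $x\in\R^d$. Given $0<r_1<\dots<r_N<t$ and $z_1,\dots,z_N\in\R^d$, define the chain of heat kernels
\[
K_{r,z}(\theta)=p_{r_1}(z_1-\theta)\Big[\prod_{m=1}^{N-1}p_{r_{m+1}-r_m}(z_{m+1}-z_m)\Big]p_{t-r_N}(x-z_N).
\]
Let $P_\theta=P^{r,z}_\theta$ be the law on $C([0,t];\R^d)$ of Brownian motion pinned at
\[
(0,\theta),\ (r_1,z_1),\ \dots,\ (r_N,z_N),\ (t,x),
\]
a concatenation of $N+1$ independent Brownian bridges. For $\e>0$ and continuous paths $w,w'$ put
\[
\Lambda_\e=p_\e*\Lambda,\qquad G_\e(w,w')=\int_0^t\Lambda_\e(w_s-w'_s)\,ds .
\]

\begin{theorem}\label{main}
Let $N\ge1$ and $k\ge2$ be integers. Choose $\beta>0$ with $2k(k-1)(N+1)\Upsilon(\beta)\le1$, and set $C=2e^{\beta t}$. Then $u(t,x)\in\mathbb D^{N,2}$, the derivative $D^Nu(t,x)$ is a random function, and the following hold for all $r,z$ as above.
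\begin{enumerate}
\item[(i)] Let $X^1,\dots,X^k$ be independent with laws $P_{\theta^1},\dots,P_{\theta^k}$. For $j\neq l$ the limit
\[
\int_0^t\Lambda(X^j_s-X^l_s)\,ds:=\lim_{\e\downarrow0}G_\e(X^j,X^l)
\]
exists in $L^2$, and
\[
H(\theta^1,\dots,\theta^k):=\E\exp\Big(\sum_{1\le j<l\le k}\int_0^t\Lambda(X^j_s-X^l_s)\,ds\Big)\le C .
\]
\item[(ii)] We have
\begin{align*}
\E\big[(D^N_{r,z}u(t,x))^k\big]&=\int_{\R^{kd}}H(\theta^1,\dots,\theta^k)\prod_{j=1}^kK_{r,z}(\theta^j)\,u_0(d\theta^j),\\
\|D^N_{r,z}u(t,x)\|_k&\le C^{1/k}\int_{\R^d}K_{r,z}(\theta)\,|u_0|(d\theta).
\end{align*}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1 and Corollary 1.2]{KN} with an explicit constant. The pinned motions there are $\widehat B^j(s)=X^j_{t-s}$, and time reversal does not change $G_\e$.

As usual, the pointwise value $D^N_{r,z}u(t,x)$ is the one obtained by freezing $N$ variables in the chaos expansion; see \eqref{Phi}. Proposition \ref{version} checks that it equals, at every point, the version constructed in \cite{KN}.

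The constant is written $C_{t,k}$ in \cite{KN}, where $N$ and $\Lambda$ are fixed, and the proof there produces a product of $N+1$ constants. Proposition \ref{Ndep} shows that the dependence on $N$ can be removed if $\mu$ is finite, and cannot be removed otherwise.

\subsection*{Previous work}
Feynman--Kac formulas for the moments of $u$ itself go back to Bertini and Cancrini \cite{BC}; see also Hu and Nualart \cite{HN}. The Brownian bridge form, which is the case $N=0$ of the theorem, is due to Huang, L\^e and Nualart \cite{HLN}; see also \cite{HL}.

Kuzgun and Nualart \cite{KN} quote and adapt from \cite{HLN} the existence, exponential integrability and uniform approximation of the bridge functionals. They also quote the Malliavin differentiability of $u$. They then solve and differentiate a mollified equation, pass to the limit once pointwise and once in the Hilbert space of the noise, and show that the two limits agree.

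The shortest alternative route that we know uses the factorization $D_{r,z}u(t,x)=\mathcal G(t,x;r,z)\,u(r,z)$, where $\mathcal G$ is the random Green function; see for instance \cite[\S2.2]{BCW} for space-time white noise. Iterating it reduces the theorem to the case $N=0$. A complete proof along these lines must construct $\mathcal G$, prove differentiability and the factorization, and then supply the whole theory for $N=0$.

Upper bounds as in (ii), without the exact formula, have also been obtained by Picard iteration \cite{CKNP}, and by estimating frozen chaos kernels: see \cite{NXZ}, and \cite{BNQZ} for the wave equation.

\subsection*{What is new}
The contribution is the proof in Section \ref{proof}, together with the explicit constant and Proposition \ref{Ndep}. The proof rests on two observations.
\begin{itemize}
\item The chaos kernels of $D^N_{r,z}u(t,x)$ are the finite-dimensional densities of a mixture of pinned Brownian motions. So the proof for general $N$ is the same as for $N=0$. No mollified equation, Green function, equation for the derivative or induction on $N$ is needed.
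\item Inner products of these densities are moments of intersection functionals. So a single inequality, Lemma \ref{est}, replaces all the separate estimates, including those that both routes above import from \cite{HLN}.
\end{itemize}
The individual devices are classical. Lemma \ref{est} adapts Khas'minskii's conditioning argument \cite{Kh}. Averaging Wick exponentials over paths is the method of \cite{BC,HN}, and is developed from the viewpoint of multiplicative chaos in \cite{QRV}. No estimate or moment formula from these papers is used.

\section{Standard facts}

For $v>0$ we have
\begin{equation}\label{four}
0\le\Lambda_v(y)=\int e^{-i\xi\cdot y-v|\xi|^2/2}\mu(d\xi)\le\Lambda_v(0).
\end{equation}
In particular $\Lambda_v(0)$ is nonincreasing in $v$, and $\int_0^\infty e^{-\beta v}\Lambda_{v/2}(0)\,dv=\Upsilon(\beta)$.

Let $\HH$ be the Hilbert space of the noise and let $M(ds,d\xi)=ds\,\mu(d\xi)$. The Fourier transform in the space variables identifies the complexification of $\HH^{\otimes n}$ with $L^2(M^n)$. Thus a real integrable function $g$ with $\|g\|^2:=\int|\hat g|^2dM^n<\infty$ is an element of $\HH^{\otimes n}$. We extend the multiple integrals $I_n$ complex-linearly and write $I_n(g)$ or $I_n(\hat g)$ interchangeably. We use three facts from \cite[\S\S1.1--1.2]{Nu}.
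\begin{enumerate}
\item[(F1)] If $F=\sum_{n\ge0} I_n(g_n)/n!$ with symmetric $g_n$, then $\E F^2=\sum_n\|g_n\|^2/n!$. We call $g_n$ the kernels of $F$.
\item[(F2)] For $h\in\HH$, the variable $\mathcal E(h)=e^{W(h)-\|h\|^2/2}$ has kernels $h^{\otimes n}$. Moreover,
\[
\E\prod_{j=1}^k\mathcal E(h_j)=\exp\sum_{j<l}\langle h_j,h_l\rangle .
\]
\item[(F3)] If $\sum_nn^N\|g_n\|^2/n!<\infty$, then $F\in\mathbb D^{N,2}$. As a random element of $L^2(M^N)$, its derivative $D^NF$ is
\[
(r,\zeta)\longmapsto\sum_{n\ge0}\frac1{n!}I_n\big(\hat g_{n+N}(\,\cdot\,;r,\zeta)\big).
\]
\end{enumerate}

Define $K$ for any finite family of space-time points with distinct times in $(0,t)$ by sorting the times, with $K_\emptyset(\theta)=p_t(x-\theta)$. Set $K=0$ for other families. Projecting \eqref{mild} on the $n$th chaos shows that the $n$th component of $u(t,x)$ is the stochastic integral of $p_{t-s}(x-y)$ times the $(n-1)$th component of $u(s,y)$. By induction, $u(t,x)$ has the familiar kernels (cf.\ \cite[\S4.1]{HN})
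\begin{equation}\label{kernels}
f_n(s,y)=\int K_{s,y}(\theta)\,u_0(d\theta),\qquad s\in\R_+^n,\ y\in(\R^d)^n .
\end{equation}

\section{Proof of the theorem}\label{proof}

In this section $N=0$ is allowed.

\subsection{The inequality}

\begin{lemma}\label{est}
Let $X$ have law $P_\theta$. For every continuous path $w$, all $\e,\beta>0$ and all $n\ge0$,
\[
\E\,G_\e(X,w)^n\le n!\,e^{\beta t}\big[2(N+1)\Upsilon(\beta)\big]^n .
\]
Hence $\E e^{\kappa G_\e(X,w)}\le2e^{\beta t}$ whenever $0\le4\kappa(N+1)\Upsilon(\beta)\le1$.
\end{lemma}

\begin{proof}
Let $0\le a<s<t$, where $s$ is not a pinning time. Let $b<s<c$ be the neighbours of $s$ in $\{a,r_1,\dots,r_N,t\}$, and put $\rho_a(s)=\min(s-b,c-s)$. Given the path up to time $a$, the vector $X_s$ is Gaussian with covariance $vI$, where
\[
v=\frac{(s-b)(c-s)}{c-b}\ge\frac{\rho_a(s)}2 .
\]
Since $p_v*\Lambda_\e=\Lambda_{v+\e}$, it follows from \eqref{four} that, whatever the conditional mean,
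\begin{equation}\label{cond}
\E\big[\Lambda_\e(X_s-w_s)\,\big|\,X|_{[0,a]}\big]\le\phi(a,s):=\Lambda_{\rho_a(s)/2}(0).
\end{equation}
The pinning times cut $[a,t]$ into at most $N+1$ intervals. Use $s-a\ge\rho_a(s)$, and take $\rho=\rho_a(s)$ as the variable on each half of each interval. This gives
\begin{equation}\label{onestep}
\int_a^te^{-\beta(s-a)}\phi(a,s)\,ds\le2(N+1)\int_0^\infty e^{-\beta\rho}\Lambda_{\rho/2}(0)\,d\rho=2(N+1)\Upsilon(\beta).
\end{equation}
Now expand the $n$th power as an integral over ordered times, and put $s_0=0$. As $\Lambda_\e\ge0$, we may apply \eqref{cond} successively with $a=s_{n-1},\dots,s_0$. Inserting the factor $e^{\beta(t-s_n)}\ge1$, we get
\[
\E\,G_\e(X,w)^n\le n!\,e^{\beta t}\int_{0<s_1<\dots<s_n<t}\ \prod_{j=1}^ne^{-\beta(s_j-s_{j-1})}\phi(s_{j-1},s_j)\,ds .
\]
Integrating out $s_n,\dots,s_1$ by \eqref{onestep} proves the first claim. Summing the exponential series proves the second.
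\end{proof}

\subsection{The chaos series of a path measure}

Let $\nu$ be a finite signed measure on $\R^d$ with total variation $\|\nu\|$, and put $Q=\int P_\theta\,\nu(d\theta)$. For distinct non-pinning times $s_1,\dots,s_n\in(0,t)$, let $q_n(s,\cdot)$ be the density of $(w_{s_1},\dots,w_{s_n})$ under $Q$. Set $q_n=0$ for other $s$, and $q_0=\nu(\R^d)$. Each $q_n$ is symmetric and integrable.

\begin{lemma}\label{mom}
\begin{enumerate}
\item[(a)] For all $\beta>0$ we have $\|q_n\|^2/n!\le\|\nu\|^2e^{\beta t}[2(N+1)\Upsilon(\beta)]^n$. Hence, by \eqref{ups} and {\rm(F1)}, the series $Z=\sum_nI_n(q_n)/n!$ converges in $L^2$.
\item[(b)] Assertion {\rm(i)} of Theorem \ref{main} holds.
\item[(c)] For $k\ge2$ we have $\E Z^k=\int H\,d\nu^{\otimes k}$ and $\E|Z|^k\le C\|\nu\|^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost every $s\in[0,t]^n$ and every $\xi$ we have $\hat q_n(s,\xi)=\int e^{-i\sum_j\xi_j\cdot w_{s_j}}Q(dw)$. Let $Q'$ and $q'_n$ come from a second measure $\nu'$. By \eqref{four} and Fubini's theorem, for $\e_1,\dots,\e_n>0$,
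\begin{equation}\label{key}
\iint\prod_{j=1}^nG_{\e_j}(w,w')\,Q(dw)\,Q'(dw')=\int e^{-\sum_j\e_j|\xi_j|^2/2}\ \hat q_n\,\overline{\hat q'_n}\;dM^n .
\end{equation}

(a) Take $Q'=Q$ and all $\e_j=\e$ in \eqref{key}. Bound the left side by Lemma \ref{est}. As $\e\downarrow0$, the right side increases to $\|q_n\|^2$.

(b) Take $n=2$, $Q=P_{\theta^j}$ and $Q'=P_{\theta^l}$ in \eqref{key}. By (a), $\hat q_2\overline{\hat q'_2}$ is integrable, so dominated convergence gives
\[
\E\big[G_\e(X^j,X^l)\,G_{\e'}(X^j,X^l)\big]\longrightarrow\langle q_2,q_2'\rangle\qquad\text{as }\e,\e'\downarrow0 .
\]
Thus $G_\e(X^j,X^l)$ is Cauchy in $L^2$. With $\kappa=k(k-1)/2$, H\"older's inequality and Lemma \ref{est}, applied conditionally on $X^l$, give
\[
H_\e(\theta^1,\dots,\theta^k):=\E\exp\sum_{j<l}G_\e(X^j,X^l)\le\max_{j<l}\E e^{\kappa G_\e(X^j,X^l)}\le C .
\]
The same argument with $2\kappa$ and a larger $\beta$ shows that $\exp\sum_{j<l}G_\e(X^j,X^l)$ is bounded in $L^2$. It converges in probability, so $H_\e\to H$ pointwise and $H\le C$.

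(c) Put $h_w(s,y)=\mathbf 1_{[0,t]}(s)\,p_{\e/2}(y-w_s)$, so that $\langle h_w,h_{w'}\rangle=G_\e(w,w')$. The map $w\mapsto h_w\in\HH$ is continuous and has constant norm. Therefore
\[
Z_\e=\int\mathcal E(h_w)\,Q(dw)
\]
is a Bochner integral in every $L^p(\Omega)$, $1\le p<\infty$. By (F2), its kernels are $\int h_w^{\otimes n}Q(dw)$, whose Fourier transforms are $e^{-\e\sum_j|\xi_j|^2/4}\hat q_n$. Hence $Z_\e\to Z$ in $L^2$, by (F1), (a) and dominated convergence. By (F2) again,
\[
\E Z_\e^k=\int H_\e\,d\nu^{\otimes k},\qquad \E|Z_\e|^k\le\int H_\e\,d|\nu|^{\otimes k}\le C\|\nu\|^k .
\]
The second bound, with $2k$ in place of $k$, shows that $Z_\e\to Z$ also in $L^k$. Now let $\e\downarrow0$ in both relations, using $H_\e\to H$ and $0\le H_\e\le C$.
\end{proof}

\subsection{Freezing variables pins the path}

Multiplying the finite-dimensional densities of the $N+1$ independent bridges, we see that the density of $(w_{s_1},\dots,w_{s_n})$ under $P_\theta^{r,z}$ is
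\[
y\longmapsto K_{(s,y)\cup(r,z)}(\theta)\big/K_{r,z}(\theta).
\]
Take $\nu(d\theta)=K_{r,z}(\theta)\,u_0(d\theta)$, which is finite by the assumption on $u_0$. The denominator cancels, and \eqref{kernels} gives
\begin{equation}\label{freeze}
q_n=f_{n+N}(\,\cdot\,;r,z).
\end{equation}
For $N=0$ this reads $q_n=f_n$. Lemma \ref{mom}(a) then shows that $\|f_n\|^2/n!$ decays geometrically, so (F3) applies to $u(t,x)$ for derivatives of every order. For $N\ge1$, \eqref{freeze} says that the series
\begin{equation}\label{Phi}
D^N_{r,z}u(t,x):=\sum_{n\ge0}\frac1{n!}I_n\big(f_{n+N}(\,\cdot\,;r,z)\big)
\end{equation}
is exactly the series $Z$ of Lemma \ref{mom}. So it converges for every $(r,z)$, and parts (b) and (c) of that lemma are assertions (i) and (ii) of the theorem.

It remains to check that the function \eqref{Phi}, which is symmetric in its $N$ points, represents $D^Nu(t,x)$. It is measurable with values in $L^2(\Omega)$ because the kernels are jointly measurable. By (ii) and the semigroup property,
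\begin{equation}\label{L1}
\int_{\R^{Nd}}\|D^N_{r,z}u(t,x)\|_2\,dz\le C^{1/k}\,(p_t*|u_0|)(x)<\infty .
\end{equation}
So a jointly measurable version is almost surely integrable on $[0,t]^N\times\R^{Nd}$, and its Fourier transform in $z$ is a Bochner integral in $L^2(\Omega)$. This integral commutes with the bounded linear map that sends a random variable to its $n$th kernel. It therefore equals $\sum_nI_n(\hat f_{n+N}(\,\cdot\,;r,\zeta))/n!$, which is $D^Nu(t,x)$ by (F3). The proof of Theorem \ref{main} is complete. \qed

\section{Two complements}

Neither result below is used in the proof of Theorem \ref{main}.

In \cite{KN} the pointwise derivative is constructed as $\lim_{\e\downarrow0}D^N_{r,z}u^\e(t,x)$, where $u^\e$ is driven by the noise mollified with $p_\e$. In terms of chaos expansions, $u^\e(t,x)=T_\e u(t,x)$, where $T_\e$ convolves every space variable of every kernel with $p_\e$.

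\begin{proposition}\label{version}
For fixed $r$, the function \eqref{Phi} is $L^2$-continuous in $z$. For every $(r,z)$ it is the $L^2$-limit of $D^N_{r,z}u^\e(t,x)$.
\end{proposition}

\begin{proof}
A path with law $P_\theta^{r,z}$ is $X^0+\ell_{\theta,z}$, where $X^0$ has all pinned values equal to $0$ and $\ell_{\theta,z}$ interpolates the pinned values linearly. Let $q_n^0$ be the densities of $X^0$. The kernels \eqref{freeze} then satisfy
\[
\hat q_n(s,\xi)=\hat q_n^0(s,\xi)\int e^{-i\sum_j\xi_j\cdot\ell_{\theta,z}(s_j)}K_{r,z}(\theta)\,u_0(d\theta).
\]
For $z$ in a compact set, $K_{r,z}(\theta)$ is at most a constant times $e^{-|\theta|^2/(4r_1)}$. On that set the integral is therefore continuous in $z$ and bounded uniformly in $n,s,\xi$. Since $\sum_n\|q^0_n\|^2/n!<\infty$ by Lemma \ref{mom}(a), continuity follows from (F1) and dominated convergence.

Comparing kernels, we have
\[
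D^N_{r,z}u^\e(t,x)=T_\e\int_{\R^{Nd}}\prod_{m=1}^Np_\e(z_m-z'_m)\,D^N_{r,z'}u(t,x)\,dz' .
\]
By continuity and \eqref{L1}, the integral tends to $D^N_{r,z}u(t,x)$ in $L^2$. By (F1), the operators $T_\e$ are contractions that converge strongly to the identity. The claim follows.
\end{proof}

\begin{proposition}\label{Ndep}
The supremum of $H(\theta^1,\dots,\theta^k)$ over all $N$, $r$, $z$ and $\theta^1,\dots,\theta^k$ equals
\[
\exp\Big(\tbinom k2\,t\,\mu(\R^d)\Big)\in[1,\infty].
\]
Thus the bound in {\rm(i)} holds with a constant independent of $N$ if and only if $\mu$ is finite.
\end{proposition}

\begin{proof}
By \eqref{four}, $G_\e\le t\mu(\R^d)$, which gives the upper bound. For the lower bound, take $r_m=mt/(N+1)$ and $\theta^1=\dots=\theta^k$. Then $X^j_s-X^l_s$ is centered Gaussian with covariance $v(s)I$, where $v(s)\le v_N:=t/(2N+2)$. Hence $\E G_\e(X^j,X^l)\ge t\Lambda_{\e+v_N}(0)$. Letting $\e\downarrow0$ and applying Jensen's inequality, we get
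\[
H\ge\exp\Big(\tbinom k2\,t\,\Lambda_{v_N}(0)\Big).
\]
Finally, $\Lambda_{v_N}(0)\uparrow\mu(\R^d)$ as $N\to\infty$.
\end{proof}

For space-time white noise in $d=1$, the last display reads $H\ge\exp\big(\binom k2\sqrt{t(N+1)/\pi}\,\big)$.

\begin{thebibliography}{99}

\bibitem{BCW} R.~M. Balan, L. Chen and J. Wang, \emph{A functional central limit theorem for the KPZ equation with narrow wedge initial data}, arXiv:2610.27219.

\bibitem{BNQZ} R.~M. Balan, D. Nualart, L. Quer-Sardanyons and G. Zheng, \emph{The hyperbolic Anderson model: moment estimates of the Malliavin derivatives and applications}, arXiv:2101.10957.

\bibitem{BC} L. Bertini and N. Cancrini, \emph{The stochastic heat equation: Feynman--Kac formula and intermittence}, J. Stat. Phys. 78 (1995), 1377--1401.

\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu, \emph{Central limit theorems for spatial averages of the stochastic heat equation via Malliavin--Stein's method}, arXiv:2008.02408.

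\bibitem{HN} Y. Hu and D. Nualart, \emph{Stochastic heat equation driven by fractional noise and local time}, Probab. Theory Related Fields 143 (2009), 285--328.

\bibitem{HL} J. Huang and K. L\^e, \emph{Spatial asymptotic of the stochastic heat equation with compactly supported initial data}, arXiv:1703.00137.

\bibitem{HLN} J. Huang, K. L\^e and D. Nualart, \emph{Large time asymptotics for the parabolic Anderson model driven by spatially correlated noise}, arXiv:1509.00897.

\bibitem{Kh} R.~Z. Khas'minskii, \emph{On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab. Appl. 4 (1959), 309--318.

\bibitem{KN} S. Kuzgun and D. Nualart, \emph{Feynman--Kac formula for iterated derivatives of the parabolic Anderson model}, arXiv:2005.13676.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{NXZ} D. Nualart, P. Xia and G. Zheng, \emph{Quantitative central limit theorems for the parabolic Anderson model driven by colored noises}, arXiv:2109.03875.

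\bibitem{QRV} J. Quastel, A. Ram\'{\i}rez and B. Vir\'ag, \emph{KPZ fluctuations in the planar stochastic heat equation}, arXiv:2210.13607.

\end{thebibliography}

\end{document}
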